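\documentclass[a4paper, oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

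\title[]{Mazur--Tate elements of prime level and the structure of Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the structure of the $p^{\infty}$-Selmer group of an elliptic curve over $\bQ$ can be read off from one Mazur--Tate element of prime level. Under standard hypotheses on $p$, the Newton polygon of this element lies on or above the polygon of elementary divisors of the Selmer group, and the two polygons agree for a set of primes whose positive density we compute. The proof rests on the equidistribution of a tame height pairing. We deduce that, for a non-CM curve with finite Tate--Shafarevich group, almost no Mazur--Tate element of prime level vanishes to an order larger than the rank.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In \cite{MT}, Mazur and Tate used modular symbols to attach a group ring element $\theta_{m}$ to an elliptic curve $E/\bQ$ and a level $m$. They conjectured that its order of vanishing is at least the rank of $E(\bQ)$, and that its leading term involves the order of the Tate--Shafarevich group $\Sha(E)$. The conjecture does not say when the order of vanishing equals the rank, and it does not describe the group structure of $\Sha(E)$.

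Kurihara discovered in \cite{Kur14a, Kur14b} that the structure of the Selmer group can be recovered if $m$ runs over products of several auxiliary primes. This theory has been developed further by Kim \cite{Kim}, Sakamoto \cite{Sak} and Burungale--Castella--Grossi--Skinner \cite{BCGS}. It needs levels with at least as many prime factors as the dimension of the $p$-Selmer group. This leaves the following two questions about prime levels.
\begin{itemize}
\item Do the elements $\theta_{\ell}$, with $\ell$ prime, determine the structure of the Selmer group?
\item For how many primes $\ell$ is the inequality of Mazur and Tate sharp?
\end{itemize}
We answer both, under the hypotheses stated below.

We need some notation to state the results. Let $N$ be the conductor of $E$, let $f = \sum a_{m}(E)q^{m}$ be its newform, and let $\Omega_{E}$ be its real N\'eron period. For $x \in \bQ$ and an odd prime $\ell \nmid N$, put
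\[
[x] := \frac{2\pi}{\Omega_{E}}\,\mathrm{Re}\int_{0}^{\infty}f(x+iy)\,dy \in \bQ, \qquad
\theta_{\ell} := \sum_{a=1}^{(\ell-1)/2}\left[\frac{a}{\ell}\right]\sigma_{a} \in \bQ[\Gal(\bQ(\mu_{\ell})^{+}/\bQ)].
\]
Let $p \geq 5$ be a prime and $\bQ_{\infty}$ the cyclotomic $\bZ_{p}$-extension of $\bQ$. We write $\Sel(L)$ for the $p^{\infty}$-Selmer group of $E$ over $L$ and $(-)^{\vee}$ for the Pontryagin dual. As in \cite{Kur14b}, we consider the following hypotheses.
\begin{itemize}
\item[(H.1)] $E$ has good ordinary reduction at $p$.
\item[(H.2)] The representation $G_{\bQ} \longrightarrow \mathrm{Aut}(E[p])$ is surjective.
\item[(H.3)] The prime $p$ divides neither $\# E(\bF_{p})$ nor any Tamagawa number of $E$.
\item[(H.4)] The $\mu$-invariant of $\Sel(\bQ_{\infty})^{\vee}$ vanishes.
\end{itemize}
By (H.1) and (H.2), the numbers $[x]$ are $p$-integral. With the convention $p^{\infty} = 0$, write
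\[
\Sel(\bQ)^{\vee} \cong \bigoplus_{i=1}^{s}\bZ_{p}/p^{e_{i}}\bZ_{p}, \qquad \infty = e_{1} = \cdots = e_{r} > e_{r+1} \geq \cdots \geq e_{s} \geq 1,
\]
and put $h_{j} := e_{j+1} + \cdots + e_{s}$ for $0 \leq j \leq s$. We call $j$ a \emph{vertex} if $j \in \{r,s\}$, or if $r < j < s$ and $e_{j} > e_{j+1}$. Let $m_{1}, \ldots, m_{t}$ be the multiplicities of the distinct values among $e_{1}, \ldots, e_{s}$, and set
\[
\delta(m) := \prod_{1 \leq i \leq m,\ i \text{ odd}}(1-p^{-i}), \qquad \epsilon := \lfloor \log_{p}\max\{s,1\} \rfloor.
\]
For an integer $n \geq 1$, let
\[
\cP_{n} := \{\ell \nmid N \text{ prime} \mid \ell \equiv 1 \bmod p^{n}, \ a_{\ell}(E) \not\equiv 2 \bmod p\}.
\]
For $\ell \in \cP_{n}$, choose a primitive root modulo $\ell$, and let $\mathrm{ind}(a) \in \{0, \ldots, p^{n}-1\}$ be the index of $a$ reduced modulo $p^{n}$. The Taylor coefficients of $\theta_{\ell}$ along the subfield of degree $p^{n}$ are
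\[
c_{j}(\ell) := \sum_{a=1}^{(\ell-1)/2}\left[\frac{a}{\ell}\right]\binom{\mathrm{ind}(a)}{j} \in \bZ_{(p)}.
\]

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
Assume (H.1)--(H.4) and let $n > h_{r} + \epsilon$.
\begin{itemize}
\item[(i)] We have $\ord_{p}c_{j}(\ell) \geq \min\{h_{j}, n-\epsilon\}$ for all $\ell \in \cP_{n}$ and $0 \leq j \leq s$.
\item[(ii)] The primes $\ell$ such that $\ord_{p}c_{j}(\ell) = h_{j}$ for every vertex $j$ have relative density $\delta(m_{1}) \cdots \delta(m_{t}) > 0$ in $\cP_{n}$.
\end{itemize}
\end{theorem}

One prime $\ell$ as in (ii) therefore determines the Selmer group. The integer $s$ is the least $j$ for which $c_{j}(\ell)$ is a $p$-adic unit. The corank $r$ is the least $j$ with $c_{j}(\ell) \not\equiv 0 \bmod p^{n-\epsilon}$. Finally, the lower convex hull of the points $(j, \ord_{p}c_{j}(\ell))$, $r \leq j \leq s$, has slopes $-e_{r+1}, \ldots, -e_{s}$.

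\begin{remark}
Assertion (i) is essentially due to Kurihara, who showed in \cite{Kur14a, Kur14b} that Taylor coefficients of Mazur--Tate elements lie in higher Fitting ideals. The new assertion is (ii). The results for composite levels cited above use Kolyvagin primes, which satisfy $a_{\ell}(E) \equiv 2 \bmod p$. These are exactly the primes that we discard.
\end{remark}

The proof studies a symmetric pairing on the $p$-Selmer group of $E/\bQ$, which measures the first order variation of the Selmer group in $\bQ(\mu_{\ell})/\bQ$. We show that this pairing depends only on the Frobenius at $\ell$ in a fixed number field. By moving the Frobenius with commutators, we then show that the pairing is equidistributed among all symmetric forms. The coefficients $c_{j}(\ell)$ at the vertices are governed by its principal minors.

\begin{remark}
Tame height pairings go back to Mazur and Tate \cite{MT}, and we use Nekov\'a\v{r}'s description of heights as Bockstein maps \cite{Nek}. The idea that such a pairing has a governing field goes back to R\'edei. For the Cassels--Tate pairing on $2$-Selmer groups of quadratic twists, it was used by Smith \cite{Smi} and Morgan \cite{Mor}.
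\end{remark}

Letting $p$ vary, we obtain an answer to the second question. Fix an integer $M \geq 1$ such that every $[x]$ lies in $\bZ[1/M]$, and let $I_{\ell}$ be the augmentation ideal of $\bZ[1/M][\Gal(\bQ(\mu_{\ell})^{+}/\bQ)]$.

\begin{corollary}[Theorem~\ref{thm:order}]\label{intro:order}
Suppose that $E$ has no complex multiplication and that $\Sha(E)[p] = 0$ for all but finitely many $p$. Let $\rho$ be the rank of $E(\bQ)$. Then $\theta_{\ell} \notin I_{\ell}^{\rho+1}$ for a set of primes $\ell$ of density one.
\end{corollary}

\begin{remark}
Mazur and Tate conjecture that $\theta_{\ell} \in I_{\ell}^{\rho}$; see Ota \cite{Ota} and Bullach--Honnor \cite{BH} for results towards this. Corollary~\ref{intro:order} is the opposite bound. We prove neither that conjecture nor the finiteness of $\Sha(E)$. Theorem~\ref{intro:main} does not use the finiteness of $\Sha(E)$, but its hypotheses on $p$ are stronger than those needed in \cite{Kim} for composite levels. The proof of Corollary~\ref{intro:order} uses the preprint \cite{PT}, by which (H.4) holds for all large ordinary $p$.
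\end{remark}

\subsection{Notation}
Let $T$ be the $p$-adic Tate module of $E$ and $\Sel_{p^{a}} \subseteq H^{1}(\bQ, E[p^{a}])$ the $p^{a}$-Selmer group. By (H.2), we have $\Sel_{p^{a}} = \Sel(\bQ)[p^{a}]$. In particular, $V := \Sel_{p}$ has dimension $s$.

We write $\mu_{p}$ additively and denote the Weil pairing on $E[p]$ by $\langle\ ,\ \rangle$. Cochains are continuous and inhomogeneous. For $1$-cochains $a$ and $b$, our conventions are
\[
da(g,h) = ga(h) - a(gh) + a(g), \qquad (a \cup b)(g,h) = \langle a(g), gb(h) \rangle.
\]
For a finite set $\Sigma$ of primes, $G_{\Sigma}$ is the Galois group of the maximal extension of $\bQ$ unramified outside $\Sigma \cup \{\infty\}$. Let $\Sigma_{0}$ be the set of primes dividing $pN$. For a prime $q$, we write $G_{q}$, $\mathcal{I}_{q}$ and $\Fr_{q}$ for a decomposition group, its inertia group and an arithmetic Frobenius element.

\section{Selmer complexes}\label{sec:selmer}

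In \S\S\ref{sec:selmer}--\ref{sec:pairing} we assume (H.1)--(H.3). Fix $n \geq 1$ and $\ell \in \cP_{n}$. Let $K \subseteq \bQ(\mu_{\ell})$ be the subfield of degree $p^{n}$, and put
\[
G := \Gal(K/\bQ), \quad \Lambda := \bZ_{p}[[\Gal(\bQ_{\infty}/\bQ)]], \quad \Lambda_{K} := \Lambda[G], \quad \Sigma := \Sigma_{0} \cup \{\ell\}.
\]
Let $\sigma$ be the generator of $G$ given by the chosen primitive root. Putting $X = \sigma - 1$, we identify $\bZ_{p}[G]$ with $\bZ_{p}[[X]]/((1+X)^{p^{n}}-1)$. This section recalls a square presentation of the dual Selmer group.

Let $T^{+} \subseteq T$ be the Tate module of the formal group at $p$, and put $T^{-} := T/T^{+}$. We regard every finitely generated $\Lambda_{K}$-module $B$ as a Galois module through $G_{\Sigma} \longrightarrow \Lambda_{K}^{\times}$.

\begin{definition}
Put
\[
U_{p}(B) := C^{\bullet}(G_{p}, T^{+} \otimes B), \quad U_{q}(B) := C^{\bullet}(G_{q}/\mathcal{I}_{q}, T^{\mathcal{I}_{q}} \otimes B) \ \ (q \mid N), \quad U_{\ell}(B) := 0.
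\]
The Selmer complex $C_{f}(B)$ is defined by
\begin{gather*}
C_{f}^{i}(B) := C^{i}(G_{\Sigma}, T \otimes B) \oplus \bigoplus_{q \in \Sigma}U_{q}^{i}(B) \oplus \bigoplus_{q \in \Sigma}C^{i-1}(G_{q}, T \otimes B), \\
d(a, (a_{q}^{+}), (b_{q})) := (da, (da_{q}^{+}), (a|_{G_{q}} - a_{q}^{+} - db_{q})).
\end{gather*}
We denote its cohomology by $H^{i}_{f}(B)$.
\end{definition}

The functor $B \mapsto C_{f}(B)$ is exact. The cochains whose middle component is zero form the complex which computes the compactly supported cohomology $H^{i}_{c}(G_{\Sigma}, T \otimes B)$.

\begin{lemma}\label{lem:local}
Let $q \in \Sigma_{0}$.
\begin{itemize}
\item[(i)] The complex $C^{\bullet}(G_{\ell}, T \otimes B)$ is acyclic, and $H^{i}(U_{q}(B)) = 0$ for $i \geq 2$.
\item[(ii)] If $B = \bZ_{p}[\Gal(L/\bQ)]$ for a number field $L \subseteq K\bQ_{\infty}$, or $B = \bZ/p^{a}$, then the image of $H^{1}(U_{q}(B))$ in $H^{1}(G_{q}, T \otimes B)$ is the image of the Kummer map.
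\item[(iii)] The map $H^{i}(U_{q}(\bZ/p^{a})) \longrightarrow H^{i}(G_{q}, E[p^{a}])$ is bijective for $i = 0$ and injective for $i=1$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), d\'evissage and passage to the limit reduce us to $B = \bF_{p}$. Since $\# E(\bF_{\ell}) \equiv 2 - a_{\ell}(E) \not\equiv 0 \bmod p$, we have $H^{0}(G_{\ell}, E[p]) = 0$. Local duality and the Euler characteristic formula then give the acyclicity. The group $H^{2}(G_{p}, T^{+}/p)$ is dual to $H^{0}(G_{p}, T^{-}/p) = E(\bF_{p})[p] = 0$, and $G_{q}/\mathcal{I}_{q}$ has cohomological dimension one. This proves (i).

Let $w \mid q$ be a prime of $L$. The residue extension at $w$ has $p$-power degree, and $L_{w}/\bQ_{q}$ is unramified if $q \neq p$. Hence (H.3) remains true over $L_{w}$. If $q \neq p$, the Kummer image is the whole of $H^{1}(L_{w},T)$. The unramified classes have index equal to the $p$-part of the Tamagawa number, which is $1$. If $q = p$, the Kummer image comes from the formal group, so it lies in $H^{1}(L_{w}, T^{+})$. Both groups have rank $[L_{w} : \bQ_{p}]$, and the Kummer image is saturated, so they are equal. This proves (ii) for group rings. The case $B = \bZ/p^{a}$ follows, because $H^{1}(U_{q}(\bZ_{p})) \longrightarrow H^{1}(U_{q}(\bZ/p^{a}))$ is surjective by (i).

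For $q = p$, assertion (iii) follows from $H^{0}(G_{p}, T^{-}/p^{a}) = 0$. For $q \neq p$, the quotient of $E[p^{a}]^{\mathcal{I}_{q}}$ by $T^{\mathcal{I}_{q}}/p^{a}$ is the $p^{a}$-torsion of the geometric component group. By (H.3), $\Fr_{q}-1$ is bijective on it. Hence $U_{q}(\bZ/p^{a})$ computes the cohomology of $G_{q}/\mathcal{I}_{q}$ with values in $E[p^{a}]^{\mathcal{I}_{q}}$, and (iii) follows.
\end{proof}

\begin{proposition}\label{prop:matrix}\
\begin{itemize}
\item[(i)] We have $H^{1}_{f}(\bZ/p^{a}) = \Sel_{p^{a}}$. Poitou--Tate duality gives compatible isomorphisms $H^{2}_{f}(\bZ/p^{a}) \cong \Sel_{p^{a}}^{\vee}$ and $H^{2}_{f}(\bZ_{p}[\Gal(L/\bQ)]) \cong \Sel(L)^{\vee}$.
\item[(ii)] There is a matrix $\mathbf{A} \in M_{s}(\Lambda_{K})$ such that $C_{f}(B)$ is quasi-isomorphic, naturally in $B$, to the complex $B^{s} \xrightarrow{\mathbf{A}} B^{s}$ in degrees $1$ and $2$. We can choose $\mathbf{A}$ so that its augmentation is $\diag(p^{e_{1}}, \ldots, p^{e_{s}})$.
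\end{itemize}
\end{proposition}
\begin{proof}
The statement on $H^{1}_{f}$ follows from Lemma~\ref{lem:local}. By Lemma~\ref{lem:local}(i), we have
\begin{align}\label{eq:H2}
H^{2}_{f}(B) = \coker\Bigl(\bigoplus_{q \in \Sigma}H^{1}(U_{q}(B)) \longrightarrow H^{2}_{c}(G_{\Sigma}, T \otimes B)\Bigr).
\end{align}
The dual of $H^{2}_{c}(G_{\Sigma}, T \otimes B)$ is $H^{1}(G_{\Sigma}, (T \otimes B)^{\vee}(1))$. The Kummer images are exact annihilators of each other under local duality. Hence Lemma~\ref{lem:local}(ii) gives the rest of (i).

The complex $C_{f}(\Lambda_{K})$ is perfect, and the natural map $C_{f}(\Lambda_{K}) \otimes^{\mathbb{L}} B \longrightarrow C_{f}(B)$ is a quasi-isomorphism. Indeed, this holds for each of the cochain complexes from which $C_{f}$ is built (see \cite[\S\S3.4 and 4.2]{Nek}). Since $E(\bQ)[p] = 0$, the groups $H^{0}(G_{\Sigma}, E[p])$ and $H^{3}_{c}(G_{\Sigma}, E[p])$ vanish. So $H^{i}_{f}(\bF_{p}) = 0$ for $i \neq 1,2$, while $H^{1}_{f}(\bF_{p})$ and $H^{2}_{f}(\bF_{p})$ have dimension $s$. A minimal free complex representing $C_{f}(\Lambda_{K})$ therefore has the required form. The cokernel of the augmentation of $\mathbf{A}$ is $\Sel(\bQ)^{\vee}$, so the last assertion follows from the Smith normal form.
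\end{proof}

We lift the image of $\mathbf{A}$ in $M_{s}(\bZ_{p}[G])$ to a matrix
\begin{align}\label{eq:A}
A = A_{0} + A_{1}X + A_{2}X^{2} + \cdots \in M_{s}(\bZ_{p}[[X]]), \qquad A_{0} = \diag(p^{e_{1}}, \ldots, p^{e_{s}}).
\end{align}

\section{Mazur--Tate elements and the main conjecture}

The image of $\theta_{\ell}$ in $\bZ_{p}[G]$ is $\theta_{K} := \sum_{j}c_{j}(\ell)X^{j}$. In this section we compare it with $\det A$.

Let $\alpha$ be the unit root of $x^{2} - a_{p}(E)x + p$, and let $\cL \in \Lambda$ be the $p$-adic $L$-function of $E$. The $p$-stabilized modular symbols of levels $\ell p^{m}$ define an element $\cL_{K} \in \Lambda_{K}$ with the following properties (see \cite[Chapter~I]{MTT}).
\begin{itemize}
\item[(a)] Up to a unit, its image in $\bZ_{p}[G]$ is $(1-\alpha^{-1}\Fr_{p})(1-\alpha^{-1}\Fr_{p}^{-1})\theta_{K}$.
\item[(b)] Up to a unit, its image in $\Lambda$ is $(a_{\ell}(E) - \Fr_{\ell} - \Fr_{\ell}^{-1})\cL$.
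\item[(c)] For a character $\psi \neq 1$ of $G$, the element $\psi(\cL_{K})$ is the $p$-adic $L$-function of the corresponding twist of $f$, up to a unit of $\Lambda[\psi][1/p]$.
\end{itemize}
The Euler factors in (a) and (b) are units, because $\alpha \not\equiv 1$ and $a_{\ell}(E) \not\equiv 2$ modulo $p$. By the functional equation, the ideal $\cL_{K}\Lambda_{K}$ is stable under $g \mapsto g^{-1}$. Thus the convention for the Galois action on Pontryagin duals does not matter below.

\begin{theorem}\label{thm:known}\
\begin{itemize}
\item[(i)] {\rm (Kato \cite[Theorem~17.4]{Kato})} Let $\psi$ be a character of $G$. The $\psi$-component of $\Sel(K\bQ_{\infty})^{\vee}[1/p]$ is a torsion $\Lambda[\psi][1/p]$-module, and its characteristic ideal contains $\psi(\cL_{K})$.
\item[(ii)] {\rm (Burungale--Castella--Skinner \cite[Theorem~1.1.2]{BCS})} If $p \geq 5$ and (H.1) and (H.2) hold, then $\cL$ generates the characteristic ideal of $\Sel(\bQ_{\infty})^{\vee}$ in $\Lambda$.
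\end{itemize}
\end{theorem}

The following consequence is due to Kurihara \cite{Kur14a}. We include the short proof.

\begin{proposition}\label{prop:theta}
If (H.4) holds, then $\theta_{K}$ and $\det A$ generate the same ideal of $\bZ_{p}[G]$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:matrix}, the cokernel of $\mathbf{A}$ is $\Sel(K\bQ_{\infty})^{\vee}$, and the image of $\det \mathbf{A}$ in $\Lambda$ is a characteristic element of $\Sel(\bQ_{\infty})^{\vee}$. By (H.4), this image is prime to $p$. Hence $\det \mathbf{A}$ is a unit of the local ring $\Lambda_{(p)}[G]$, and
\[
u := \cL_{K}/\det \mathbf{A} \in \Lambda_{(p)}[G].
\]
Theorem~\ref{thm:known}(i) shows that $u \in \Lambda[1/p][G]$. Since $\Lambda_{(p)} \cap \Lambda[1/p] = \Lambda$, we get $u \in \Lambda_{K}$. By (b) and Theorem~\ref{thm:known}(ii), the image of $u$ in $\Lambda$ is a unit, so $u$ is a unit. Now apply (a).
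\end{proof}

\begin{remark}
Hypothesis (H.4) is used only here, and only to show that $\det \mathbf{A}$ divides $\cL_{K}$ in $\Lambda_{K}$.
\end{remark}

\section{The tame height pairing}\label{sec:pairing}

\subsection{Definition}
Let $\chi \colon G \longrightarrow \bF_{p}$ be the homomorphism with $\chi(\sigma) = 1$, and put $D := \bF_{p}[X]/(X^{2})$. An element $g \in G_{\Sigma}$ acts on $D$ by $1 + \chi(g)X$.

\begin{definition}
Let $\beta \colon V = H^{1}_{f}(\bF_{p}) \longrightarrow H^{2}_{f}(\bF_{p}) = V^{\vee}$ be the connecting map of the sequence $0 \to \bF_{p} \xrightarrow{X} D \to \bF_{p} \to 0$. We define $H_{\ell} \colon V \times V \longrightarrow \bF_{p}$ by $H_{\ell}(x,y) := \beta(x)(y)$.
\end{definition}

Put $e_{s+1} := 0$. For a vertex $j$, set
\[
V_{j} := p^{e_{j+1}}\Sel(\bQ) \cap V.
\]
This subspace has dimension $j$ and does not depend on $\ell$.

\begin{lemma}\label{lem:minor}
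Let $j$ be a vertex. The upper left $j \times j$ minor of $A_{1}$ is a unit if and only if $H_{\ell}$ is non-degenerate on $V_{j} \times V_{j}$.
\end{lemma}
\begin{proof}
In the bases of Proposition~\ref{prop:matrix}(ii), the matrix of $\beta$ is $A_{1} \bmod p$. Put $a := e_{j+1}+1$. The space $V_{j}$ is the image of $H^{1}_{f}(\bZ/p^{a}) = \ker(A_{0} \bmod p^{a})$ in $H^{1}_{f}(\bF_{p})$. It is therefore spanned by the first $j$ basis vectors of $H^{1}_{f}(\bF_{p})$. On the other hand, $\Sel(\bQ)$ is the dual of $\coker A_{0}$. So $V_{j}$ is also spanned by the first $j$ vectors of the dual basis of $H^{2}_{f}(\bF_{p})^{\vee}$. The lemma follows.
\end{proof}

\subsection{A formula in terms of Frobenius}
We first make some choices which are independent of $\ell$.

Fix cocycles $x_{1}, \ldots, x_{s} \colon G_{\Sigma_{0}} \longrightarrow E[p]$ representing a basis of $V$. In this subsection, $x$ and $y$ denote any two of them. For $q \in \Sigma_{0}$, let $\eta_{q} \colon G_{q} \longrightarrow \bF_{p}$ be the unramified homomorphism with $\eta_{q}(\Fr_{q}) = 1$. Write
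\[
x|_{G_{q}} = x_{q}^{+} + dm_{q},
\]
where $x_{q}^{+} \in U^{1}_{q}(\bF_{p})$ is a cocycle and $m_{q} \in E[p]$. By Lemma~\ref{lem:local}(i), there is $u_{q} \in U^{1}_{q}(\bF_{p})$ with $du_{q} = -\eta_{q} \cup x_{q}^{+}$. Put
\[
\gamma_{x,q} := u_{q} + \eta_{q} \cup m_{q}, \quad \text{so that} \quad d\gamma_{x,q} = -\eta_{q} \cup x.
\]

The class of $x \cup y$ in $H^{2}(G_{\Sigma_{0}}, \mu_{p})$ is locally trivial, since Kummer images are isotropic. It is therefore zero, because $\bZ[1/pN]$ is a principal ideal domain. Choose $\varphi \in C^{1}(G_{\Sigma_{0}}, \mu_{p})$ with $d\varphi = x \cup y$. Then $\gamma_{x,q} \cup y - \eta_{q} \cup \varphi$ is a $2$-cocycle on $G_{q}$, and we put
\[
w_{q}(x,y;\varphi) := \inv_{q}(\gamma_{x,q} \cup y - \eta_{q} \cup \varphi) \in \bF_{p}.
\]

\begin{definition}
We call $\varphi$ \emph{normalized} for $(x,y)$ if $d\varphi = x \cup y$ and $w_{q}(x,y;\varphi) = 0$ for all $q \in \Sigma_{0}$.
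\end{definition}

\begin{lemma}\label{lem:normalized}\
\begin{itemize}
\item[(i)] A normalized cochain for $(x,y)$ exists.
\item[(ii)] Put $\tau(g) := \langle x(g), y(g) \rangle$. If $\varphi$ is normalized for $(x,y)$, then $\varphi + \tau$ is normalized for $(y,x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Adding to $\varphi$ the Kummer cocycle of a prime $q \in \Sigma_{0}$ changes $w_{q}$ by $\pm 1$ and leaves the other invariants unchanged. This proves (i).

Since the Weil pairing is alternating, we have $d\tau = y \cup x - x \cup y$. Hence $d(\varphi + \tau) = y \cup x$. Fix $q \in \Sigma_{0}$ and drop it from the notation. Put
\[
k(g) := \langle x(g), \gamma_{y}(g) \rangle, \qquad \xi(g,h) := \eta(g)\langle x(g), gy(h) \rangle.
\]
From $\gamma_{y}(gh) = \gamma_{y}(g) + g\gamma_{y}(h) + \eta(g)gy(h)$ we obtain
\[
dk = \gamma_{y} \cup x - x \cup \gamma_{y} - \xi - \eta \cup \tau.
\]
It follows that
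\[
w(x,y;\varphi) - w(y,x;\varphi+\tau) = \inv(\gamma_{x} \cup y - \gamma_{y} \cup x + \eta \cup \tau) = \inv(\gamma_{x} \cup y - x \cup \gamma_{y} - \xi).
\]
The last cocycle is the coefficient of $X$ in $(x + X\gamma_{x}) \cup (y - X\gamma_{y})$. Here the two factors are cocycles with values in $E[p] \otimes \bF_{p}[X]/(X^{2})$, with the action twisted by $1 + \eta X$ and by $1 - \eta X$ respectively. If $q \neq p$, both classes are unramified. If $q = p$, both come from the isotropic line $T^{+}/p$. In either case their cup product vanishes, which proves (ii).
\end{proof}

For $i \leq j$, fix a cochain $\varphi_{ij}$ normalized for $(x_{i},x_{j})$. Put $\varphi_{ji}(g) := \varphi_{ij}(g) + \langle x_{i}(g), x_{j}(g) \rangle$. This is consistent when $i=j$, and $\varphi_{ji}$ is normalized for $(x_{j},x_{i})$.

\begin{definition}
Let $\cU$ be the set of $g \in G_{\bQ(\mu_{p})}$ such that $g-1$ is invertible on $E[p]$. For $g \in \cU$, define a matrix $b(g) \in M_{s}(\mu_{p})$ by
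\[
b(g)_{ij} := \varphi_{ij}(g) - \langle (g-1)^{-1}x_{i}(g), x_{j}(g) \rangle.
\]
\end{definition}

The function $b$ is locally constant, and $\Fr_{\ell} \in \cU$ for every $\ell \in \cP_{n}$.

\begin{lemma}\label{lem:symmetric}
The matrix $b(g)$ is symmetric.
\end{lemma}
\begin{proof}
Write $x_{i}(g) = (g-1)v$ and $x_{j}(g) = (g-1)v'$. Then
\begin{align*}
b(g)_{ji} - b(g)_{ij} &= \langle (g-1)v, (g-1)v' \rangle + \langle (g-1)v, v' \rangle + \langle v, (g-1)v' \rangle \\
&= \langle gv, gv' \rangle - \langle v, v' \rangle.
\end{align*}
This is zero because $g$ fixes $\mu_{p}$.
\end{proof}

\begin{proposition}\label{prop:formula}
Let $\ell \in \cP_{n}$ and let $\Fr_{\ell}$ be any Frobenius element at $\ell$. There is an isomorphism $\iota \colon \mu_{p} \longrightarrow \bF_{p}$ such that
\[
H_{\ell}(x_{i},x_{j}) = \iota(b(\Fr_{\ell})_{ij}) \quad \text{for all } i,j.
\]
\end{proposition}
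\begin{proof}
Put $x := x_{i}$, $y := x_{j}$ and $\varphi := \varphi_{ij}$. The cocycle $x$ is unramified at $\ell$, so $x|_{G_{\ell}} = dm_{\ell}$ with $m_{\ell} := (\Fr_{\ell}-1)^{-1}x(\Fr_{\ell})$. The class of $x$ in $H^{1}_{f}(\bF_{p})$ is represented by $(x, (x_{q}^{+}), (m_{q}))$.

For $q \in \Sigma_{0}$, the character $\chi$ is unramified at $q$, so $\chi|_{G_{q}} = \chi(\Fr_{q})\eta_{q}$. We lift our cocycle to the cochain
\[
\bigl(x, (x_{q}^{+} + X\chi(\Fr_{q})u_{q}), (m_{q})\bigr) \in C^{1}_{f}(D).
\]
Its differential is $X \cdot (\chi \cup x, 0, (-z_{q}))$, where
\[
z_{q} := \chi(\Fr_{q})\gamma_{x,q} \ \ (q \in \Sigma_{0}), \qquad z_{\ell} := \chi \cup m_{\ell}.
\]
Thus, in \eqref{eq:H2}, $\beta(x)$ is the image of the compactly supported class $(\chi \cup x, (-z_{q}))$. We take its cup product with $y$. Since $\chi \cup x \cup y = -d(\chi \cup \varphi)$, the Poitou--Tate pairing is
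\[
H_{\ell}(x,y) = \pm\sum_{q \in \Sigma}\inv_{q}(z_{q} \cup y - \chi \cup \varphi),
\]
with a sign that depends only on conventions. The term at $q \in \Sigma_{0}$ is $\chi(\Fr_{q})w_{q}(x,y;\varphi) = 0$. The term at $\ell$ is $-\inv_{\ell}(\chi \cup \kappa)$, where $\kappa := \varphi|_{G_{\ell}} - m_{\ell} \cup y$.

The cochain $\kappa$ is an unramified homomorphism $G_{\ell} \longrightarrow \mu_{p}$, and $\kappa(\Fr_{\ell}) = b(\Fr_{\ell})_{ij}$. Since $\chi$ is ramified at $\ell$, local duality shows that $\kappa \mapsto \inv_{\ell}(\chi \cup \kappa)$ is non-zero on the line of unramified homomorphisms. This map does not depend on $i$ and $j$, and the proposition follows.
\end{proof}

\subsection{Equidistribution}
Let $\mathcal{S}$ be the group of symmetric $s \times s$ matrices with entries in $\mu_{p}$.

\begin{proposition}\label{prop:equi}
Let $F/\bQ$ be a finite Galois extension containing $\bQ(E[p])$. Suppose that a central element of $\Gal(F/\bQ)$ acts on $E[p]$ by $-1$. Let $Z$ be the commutator subgroup of $G_{F}$. Then there is a surjective homomorphism $\Phi \colon Z \longrightarrow \mathcal{S}$ such that
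\[
b(zg) = \Phi(z) + b(g) \quad \text{for all } z \in Z \text{ and } g \in \cU.
\]
In particular, on each coset of $G_{F}$ contained in $\cU$, the function $b$ is uniformly distributed in $\mathcal{S}$ for the Haar measure.
\end{proposition}
\begin{proof}
The equation $d\varphi_{ij} = x_{i} \cup x_{j}$ reads
\begin{align}\label{eq:phi}
\varphi_{ij}(gh) = \varphi_{ij}(g) + g\varphi_{ij}(h) - \langle x_{i}(g), gx_{j}(h) \rangle.
\end{align}
Each $x_{i}$ is a homomorphism on $G_{F}$, so it vanishes on $Z$. Hence $x_{i}(zg) = x_{i}(g)$ and $\varphi_{ij}(zg) = \varphi_{ij}(z) + \varphi_{ij}(g)$ for $z \in Z$ and $g \in G_{\bQ}$. Thus $\Phi(z) := (\varphi_{ij}(z))_{i,j}$ is a homomorphism to $\mathcal{S}$ satisfying the required identity.

It remains to prove that $\Phi$ is surjective. We first claim that
\[
(x_{1}, \ldots, x_{s}) \colon G_{F} \longrightarrow E[p]^{s}
\]
is surjective. Its image is a Galois submodule, and $E[p]$ is absolutely irreducible. If the image were proper, a non-trivial linear combination of the $x_{i}$ would therefore vanish on $G_{F}$. This is impossible, since the central element forces $H^{1}(\Gal(F/\bQ), E[p]) = 0$.

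Let $v, v'$ be a basis of $E[p]$, and let $\lambda, \lambda' \in \bF_{p}^{s}$. By the claim, there are $g, h \in G_{F}$ with $x_{i}(g) = \lambda_{i}v$ and $x_{i}(h) = \lambda_{i}'v'$ for all $i$. For $z := ghg^{-1}h^{-1}$, equation \eqref{eq:phi} gives
\[
\varphi_{ij}(z) = \varphi_{ij}(gh) - \varphi_{ij}(hg) = -(\lambda_{i}\lambda_{j}' + \lambda_{i}'\lambda_{j})\langle v, v' \rangle.
\]
Since $p$ is odd, these matrices generate $\mathcal{S}$.
\end{proof}

\begin{corollary}\label{cor:density}
The set $\cP_{n}$ has positive density. The primes $\ell$ such that $H_{\ell}$ is non-degenerate on $V_{j} \times V_{j}$ for every vertex $j$ have relative density $\delta(m_{1}) \cdots \delta(m_{t})$ in $\cP_{n}$.
\end{corollary}
\begin{proof}
Put $F := \bQ(E[p], \mu_{p^{n}})$. By (H.2), the commutator subgroup of $\Gal(F/\bQ)$ is $\mathrm{SL}_{2}(\bF_{p})$. It contains the central element $-1$, which fixes $\mu_{p^{n}}$ and has trace $-2 \neq 2$. So $\cP_{n}$ is defined by a non-empty set of conjugacy classes of $\Gal(F/\bQ)$, and Proposition~\ref{prop:equi} applies to $F$.

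By Proposition~\ref{prop:formula}, the condition on $H_{\ell}$ is equivalent to the same condition on the form with Gram matrix $b(\Fr_{\ell})$, for any choice of $\Fr_{\ell}$. By the Chebotarev density theorem and Proposition~\ref{prop:equi}, the relative density is the proportion of symmetric forms on $V$ which are non-degenerate on every $V_{j}$. This proportion is computed in Lemma~\ref{lem:count}.
\end{proof}

\section{On the Taylor coefficients of Mazur--Tate elements}

\subsection{The Newton polygon}

\begin{theorem}\label{thm:main}
Assume (H.1)--(H.4). Let $n > h_{r} + \epsilon$ and $\ell \in \cP_{n}$.
\begin{itemize}
\item[(i)] We have $\ord_{p}c_{j}(\ell) \geq \min\{h_{j}, n-\epsilon\}$ for $0 \leq j \leq s$.
\item[(ii)] For a vertex $j$, we have $\ord_{p}c_{j}(\ell) = h_{j}$ if and only if $H_{\ell}$ is non-degenerate on $V_{j} \times V_{j}$. This holds at all vertices for a subset of $\cP_{n}$ of relative density $\delta(m_{1}) \cdots \delta(m_{t})$.
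\end{itemize}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:theta}, there is $u \in \bZ_{p}[[X]]^{\times}$ such that
\[
\sum_{j}c_{j}(\ell)X^{j} \equiv u\det A \pmod{(1+X)^{p^{n}}-1}.
\]
Since $n > \epsilon$, we have $s < p^{n}$. For $1 \leq i \leq s$, the valuation of $\binom{p^{n}}{i}$ is $n - \ord_{p}i \geq n - \epsilon$. Hence, for $j \leq s$, the number $c_{j}(\ell)$ is congruent modulo $p^{n-\epsilon}$ to the coefficient of $X^{j}$ in $u\det A$.

Assertion (i) now follows from Lemma~\ref{lem:det}. At a vertex $j$ we have $h_{j} \leq h_{r} < n - \epsilon$. So (ii) follows from Lemmas~\ref{lem:det} and~\ref{lem:minor} and Corollary~\ref{cor:density}.
\end{proof}

For the primes in Theorem~\ref{intro:main}(ii), the Selmer groups over all subfields of $K$ are determined as well.

\begin{proposition}
Assume (H.1)--(H.3). Let $\ell \in \cP_{n}$ be a prime such that $H_{\ell}$ is non-degenerate on $V \times V$. Let $K_{m} \subseteq \bQ(\mu_{\ell})$ be the subfield of degree $p^{m}$, where $0 \leq m \leq n$. Then
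\[
\Sel(K_{m})^{\vee} \cong \bZ_{p}^{r} \oplus \bigoplus_{i=r+1}^{s}\bZ/p^{e_{i}+m}.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:minor}, the matrix $A_{1}$ is invertible. Apply Proposition~\ref{prop:matrix} and Lemma~\ref{lem:module}.
\end{proof}

\subsection{The order of vanishing}

\begin{theorem}\label{thm:order}
Suppose that $E$ has no complex multiplication and that $\Sha(E)[p] = 0$ for all but finitely many $p$. Let $\rho$ be the rank of $E(\bQ)$. Then the set of primes $\ell$ with $\theta_{\ell} \in I_{\ell}^{\rho+1}$ has density zero.
\end{theorem}
\begin{proof}
We use three known facts.
\begin{itemize}
\item The image of $G_{\bQ}$ in $\prod_{p}\mathrm{GL}_{2}(\bZ_{p})$ is open \cite{Ser72}.
\item The primes with $a_{p}(E) \in \{0,1\}$ have density zero \cite{Ser81}.
\item Hypothesis (H.4) holds for all sufficiently large ordinary primes \cite{PT}.
\end{itemize}
Hence there is a set $\Pi$ of primes, of density one, with the following properties. Every $p \in \Pi$ satisfies (H.1)--(H.4), $p > \max\{5, \rho, M\}$ and $\Sha(E)[p] = 0$. Moreover, $G_{\bQ}$ surjects onto $\prod_{p \in \Pi}\mathrm{GL}_{2}(\bF_{p})$. We indicate the dependence on $p$ by a superscript.

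Let $p \in \Pi$. Then $r = s = \rho$ and $h_{r} = \epsilon = 0$, so Theorem~\ref{thm:main} applies with $n = 1$. Call $\ell$ \emph{good at $p$} if $\ell \in \cP_{1}^{(p)}$ and $b^{(p)}(\Fr_{\ell})$ is non-degenerate. For such $\ell$, the coefficient $c_{\rho}(\ell)$ is a $p$-adic unit. So the image of $\theta_{\ell}$ in $\bF_{p}[X]/(X^{p})$ is not divisible by $X^{\rho+1}$, and $\theta_{\ell} \notin I_{\ell}^{\rho+1}$.

Let $P \subseteq \Pi$ be finite, and let $F$ be the compositum of the fields $\bQ(E[p])$ for $p \in P$. Then $\Gal(F/\bQ) = \prod_{p \in P}\mathrm{GL}_{2}(\bF_{p})$, so Proposition~\ref{prop:equi} applies to $F$ for each $p \in P$. The groups $\mathcal{S}^{(p)}$ have pairwise coprime orders. Hence $(\Phi^{(p)})_{p} \colon Z \longrightarrow \prod_{p \in P}\mathcal{S}^{(p)}$ is surjective. On each coset of $G_{F}$, those functions $b^{(p)}$ which are defined there are thus independent and uniformly distributed.

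The group $\mathrm{SL}_{2}(\bF_{p})$ has $p^{2}$ elements of trace $2$. So the measure of $\cU^{(p)}$ is
\[
\nu_{p} := \frac{p^{2}-p-1}{(p-1)(p^{2}-1)} \geq \frac{1}{2p}.
\]
Also $\delta^{(p)}(\rho) \geq 1/2$. By the Chebotarev density theorem, the primes $\ell$ which are good at no $p \in P$ have density
\[
\prod_{p \in P}\bigl(1 - \nu_{p}\,\delta^{(p)}(\rho)\bigr) \leq \prod_{p \in P}\Bigl(1 - \frac{1}{4p}\Bigr).
\]
Since $\sum_{p \in \Pi}1/p$ diverges, the right-hand side tends to $0$ as $P$ grows.
\end{proof}

\begin{appendix}

\section{Notes on matrices}

We keep the notation $e_{i}$, $h_{j}$ and $m_{k}$ of the introduction. Let $A \in M_{s}(\bZ_{p}[[X]])$ be any matrix of the form \eqref{eq:A}, and write $A = A_{0} + XA'$.

\begin{lemma}\label{lem:det}
Let $u \in \bZ_{p}[[X]]^{\times}$ and write $u\det A = \sum_{j}d_{j}X^{j}$. Then $\ord_{p}d_{j} \geq h_{j}$ for $0 \leq j \leq s$. At a vertex $j$, equality holds if and only if the upper left $j \times j$ minor of $A_{1}$ is a unit.
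\end{lemma}
\begin{proof}
Since $A_{0}$ is diagonal, we have
\[
u\det A = \sum_{J \subseteq \{1, \ldots, s\}}u\,X^{\# J}\det(A'_{J,J})\prod_{i \notin J}p^{e_{i}},
\]
where $A'_{J,J}$ is the principal submatrix indexed by $J$. Only the sets with $\# J \leq j$ contribute to $d_{j}$, and for them $\sum_{i \notin J}e_{i} \geq h_{j}$. If $j$ is a vertex, this inequality is strict unless $J = \{1, \ldots, j\}$. The contribution of that set is $u(0)p^{h_{j}}\det((A_{1})_{J,J})$.
\end{proof}

\begin{lemma}\label{lem:module}
Let $Y$ be the cokernel of $A$, and put $\omega_{m} := (1+X)^{p^{m}}-1$. If $A_{1}$ is invertible, then $Y/\omega_{m}Y \cong \bigoplus_{i=1}^{s}\bZ_{p}/p^{e_{i}+m}\bZ_{p}$.
\end{lemma}
\begin{proof}
Modulo $p$, the matrix $A$ is $X$ times an invertible matrix. So it is injective on $\bF_{p}[[X]]^{s}$, with cokernel $\bF_{p}^{s}$. Hence $Y$ is $\bZ_{p}$-free of rank $s$, and $XY \subseteq pY$. Since $Y/XY = \coker A_{0}$, the endomorphism $X$ of $Y$ has elementary divisors $p^{e_{i}}$. As $p$ is odd, we have
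\[
\sum_{i \geq 1}\binom{p^{m}}{i}X^{i-1} \in p^{m}\bigl(1 + p\,\mathrm{End}_{\bZ_{p}}(Y)\bigr).
\]
Therefore $\omega_{m}Y = p^{m}XY$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:count}
Among the symmetric $s \times s$ matrices over $\bF_{p}$, the proportion of those whose upper left minors of sizes $m_{1}, m_{1}+m_{2}, \ldots, m_{1} + \cdots + m_{t} = s$ are all non-zero is $\delta(m_{1}) \cdots \delta(m_{t})$.
\end{lemma}
\begin{proof}
The proportion of invertible matrices among the symmetric $m \times m$ matrices is $\delta(m)$ by \cite{Mac}. Fix the first $m_{1}$ rows so that the upper left block is invertible. The Schur complement of this block is then a uniformly distributed symmetric matrix, and the remaining conditions are the corresponding conditions on its minors. We conclude by induction on $t$.
\end{proof}

\end{appendix}

\end{document}
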